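\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\emm}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hg}{\hat\gamma}
\let\epsilon=\varepsilon

\title{Optimal mixing for ferromagnetic two-spin systems\\on all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For ferromagnetic two-spin systems with edge activities $\beta\le\gamma$, Guo and Lu identified a threshold $\lambda_c(\beta,\gamma)$ for the external field which lies close to the \#BIS-hard regime. Apart from the Ising model, nearly linear mixing was known only for smaller fields, and for $\beta>1$ only on bounded-degree graphs.

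We prove optimal mixing bounds for all $\lambda<\lambda_c$, on every graph with $n$ vertices and $m$ edges. For $\beta\le1$, Glauber dynamics mixes in $O(n\log n)$ steps. For $\beta\ge1$, the random-cluster dynamics mixes in $O(m\log n)$ steps and the Swendsen--Wang dynamics has constant spectral gap. The constants do not depend on the degrees. When $\beta<\gamma$, the two local chains mix in polynomial time at $\lambda=\lambda_c$ as well.

Our analysis resembles the amortisation of influences that Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} used on self-avoiding walk trees. These trees do not have the required correlation decay when $\beta>1$, so we amortise over a deletion--contraction recurrence. A local-to-global argument for covariances of increasing functions then turns the weighted influence bounds into optimal mixing.
\end{abstract}

\section{Introduction}

The spectral independence method \cite{ALO,CLV} bounds the mixing time of a local Markov chain by bounding the total influence of one variable on the others. On graphs of unbounded degree, a single vertex can have large total influence. Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS} dealt with this, for the hard-core and related models on sparse random graphs, by amortisation. They give each vertex of the self-avoiding walk tree a recursively defined weight, its branching value, which absorbs the effect of large degrees. A non-linear contraction estimate then becomes a linear inequality for weighted influences that can be proved by induction. In this paper we use a similar weighted inequality to determine the worst-case mixing time of local chains for ferromagnetic two-spin systems on arbitrary graphs.

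Fix constants $\lambda>0$ and $0<\beta\le\gamma$ with $\beta\gamma>1$. An \emph{instance} is a simple graph $G=(V,E)$ with $n$ vertices and $m\ge1$ edges, together with fields $\lambda_v\in(0,\lambda]$. Its Gibbs distribution on $\{0,1\}^V$ is
\[\mu(\sigma)\propto\beta^{m_0(\sigma)}\gamma^{m_1(\sigma)}\prod_{v:\,\sigma_v=0}\lambda_v,\]
where $m_i(\sigma)$ counts the edges with spin $i$ at both ends. The case $\beta=\gamma$ is the Ising model. Reductions to the algorithm of Jerrum and Sinclair \cite{JS} approximate the partition function when $\lambda\le\gamma/\beta$ \cite{GJP,LLZ}. Guo and Lu \cite{GL} identified the threshold
\[\lambda_c=\lambda_c(\beta,\gamma)=(\gamma/\beta)^{\frac{\sqrt{\beta\gamma}}{\sqrt{\beta\gamma}-1}}\]
and gave a correlation-decay algorithm for $\lambda<\lambda_c$ when $\beta\le1$. There is little room beyond this: for $\beta<\gamma$, approximate counting is \#BIS-hard when $\lambda>(\gamma/\beta)\lambda_c$ \cite{LLZ}.

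The known bounds for Markov chains fall short of $\lambda_c$. For $\beta\le1$, Feng, Guo and Yang \cite{FGYa} proved that Glauber dynamics\footnote{The Glauber dynamics for a distribution on $\{0,1\}^U$ picks a uniformly random coordinate and resamples it given the others. We write $\Tmix(\epsilon)$ for the number of steps after which it is within total variation distance $\epsilon\in(0,1/2]$ of stationarity, from the worst starting state. All implied constants in this paper depend only on $\beta,\gamma,\lambda$.} mixes in $\widetilde O(n)$ steps when $\lambda<\sqrt{\gamma/\beta}$. For $\lambda<\lambda_c$ their bound is $\widetilde O(n^2)$, from the all-$1$ configuration. For $\beta>1$, strong spatial mixing fails at every $\lambda$, and Glauber dynamics on spins is exponentially slow on complete graphs. For $\gamma>\beta>1$, the same authors \cite{FGYb} recently gave a chain on edge sets that mixes in $\Delta^{O(1)}n\log n$ steps on graphs of maximum degree $\Delta$. It requires $\lambda<\lambda^\star$, where $\lambda^\star<\lambda_c$ is the zero-freeness threshold of Guo, Liu and Lu \cite{GLL}. This leaves open whether nearly linear sampling is possible up to $\lambda_c$, in either regime.

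We show that it is, with optimal mixing times. Our running example is the case $\beta\ge1$. Let $\rho=\frac{\beta-1}{\gamma-1}\in[0,1]$. For a connected subgraph $K$, let $|K|$ be its number of vertices and let $\lambda_K=\rho^{|E(K)|}\prod_{v\in V(K)}\lambda_v$, with $0^0=1$. The \emph{random-cluster distribution} on sets $\omega\subseteq E$ of ``open'' edges is
\begin{equation}\label{eq:rc}
\nu(\omega)\propto(\gamma-1)^{|\omega|}\prod_{K\text{ component of }(V,\omega)}(1+\lambda_K).
\end{equation}
A sample from $\nu$ becomes a sample from $\mu$ if each component $K$ independently receives spin $0$ with probability $\lambda_K/(1+\lambda_K)$, and spin $1$ otherwise. The \emph{random-cluster dynamics} is the Glauber dynamics for $\nu$.

\begin{theorem}\label{thm:rc}
Let $\beta\ge1$. If $\lambda<\lambda_c$, then on every instance the random-cluster dynamics has $\Tmix(\epsilon)=O(m\log\frac n\epsilon)$. If $\lambda=\lambda_c$ and $\beta<\gamma$, then $\Tmix(\epsilon)\le n^{O(1)}\log\frac1\epsilon$.
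\end{theorem}

The main obstacle is to bound influences. The self-avoiding walk tree \cite{Weitz} pins some of its leaves to spin $0$, and for $\beta>1$ these pinnings can push the fields above any threshold. We therefore amortise over a different recurrence. Given an edge $vu$, we write the two distributions conditioned on the spin of $v$ as mixtures, with the \emph{same} coefficients, of two smaller systems. In one the edge is contracted. In the other it is deleted and the field at $u$ is lowered. No field ever increases, and an inequality for weighted influences survives the induction up to $\lambda_c$ (Lemma~\ref{lem:amortise}). To deduce mixing, we track the covariance between an increasing function and a fixed linear function. This uses the weighted influence bound directly and loses nothing in the degrees.

The same ideas apply to Glauber dynamics on spins when $\beta\le1$.

\begin{theorem}\label{thm:glauber}
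Let $\beta\le1$. If $\lambda<\lambda_c$, then on every instance the Glauber dynamics for $\mu$ has $\Tmix(\epsilon)=O(n\log\frac n\epsilon)$. If $\lambda=\lambda_c$, then $\Tmix(\epsilon)\le n^{O(1)}\log\frac1\epsilon$.
\end{theorem}

The orders $m\log n$ and $n\log n$ cannot be improved, as a disjoint union of edges shows. Together, the two theorems cover all ferromagnetic two-spin systems.

\begin{corollary}\label{cor:sampler}
Let $\lambda<\lambda_c$. Given an instance and $\epsilon$, one can sample within total variation distance $\epsilon$ of $\mu$ using an expected $O\big((n+m)\log^2n\,\log\frac n\epsilon\big)$ arithmetic operations.
\end{corollary}

For $\beta\ge1$, a step of the \emph{Swendsen--Wang dynamics} \cite{SW} opens each edge with spins $(0,0)$ with probability $1-1/\beta$ and each edge with spins $(1,1)$ with probability $1-1/\gamma$, independently. It then gives new spins to the open components, as described after~\eqref{eq:rc}.

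\begin{theorem}\label{thm:sw}
Let $\beta\ge1$ and $\lambda<\lambda_c$. On every instance, the Swendsen--Wang dynamics has spectral gap $\Omega(1)$.
\end{theorem}

Theorems~\ref{thm:rc} and~\ref{thm:sw} include the Ising model at any fixed temperature with any fixed non-zero field. For this model, Chen and Zhang \cite{CZ} gave a nearly linear sampler, and Feng and Yang \cite{FY} proved an $\widetilde O(m)$ bound for the random-cluster dynamics. For Swendsen--Wang, Feng, Guo and Wang \cite{FGW} proved polynomial bounds, and Chen, Ju, Miao, Yin and Zhang \cite{CJMYZ} proved optimal bounds on bounded-degree graphs.

Theorem~\ref{thm:sw} concerns only the spectral gap; we do not prove $O(\log n)$ mixing for Swendsen--Wang. We also do not consider deterministic algorithms, or the window between $\lambda_c$ and the hard regime, where the integrality of degrees matters \cite{GL}.

\subsection{Related techniques}

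The weight in our argument, which resembles the branching value of \cite{BGGS}, is suggested by the potential function of Guo and Lu. For a single edge, the vertex part of Lemma~\ref{lem:amortise} is the inequality behind their analysis of trees \cite{GL}. The idea of writing two oppositely conditioned systems as mixtures with a common coefficient comes from the proof of the Ding--Song--Sun inequality \cite{DSS}. The representation \eqref{eq:rc} is the Edwards--Sokal construction \cite{ES}; random-cluster models for $\beta\neq\gamma$ also appear in \cite{GL,FGYb}. The revealing process in Section~\ref{sec:mixing} is the localisation scheme of Chen and Eldan \cite{CE} that underlies the field dynamics of \cite{CFYZ}. Working with increasing densities goes back to Peres and Winkler \cite{PW}, and was combined with the field dynamics, through entropy, in \cite{FY}.

\section{Proof outline for Theorem~\ref{thm:rc}}\label{sec:outline}

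We identify $x\in\{0,1\}^U$ with the set of its $1$-coordinates, and write $x\cup i$ for $x\cup\{i\}$. ``Increasing'' means non-decreasing. A distribution $\pi$ on $\{0,1\}^U$ is \emph{monotone} if it has full support and, for each $i$, the ratio $\pi(x\cup i)/\pi(x)$ is increasing in $x\subseteq U\setminus\{i\}$. Since $\beta\gamma>1$, the distribution $\mu$ is monotone.

For $\beta\ge1$ we use the joint distribution of $(\sigma,\omega)$ with weights
\begin{equation}\label{eq:joint}
\prod_{v:\,\sigma_v=0}\lambda_v\prod_{uv\in\omega}\big((\beta-1)(1-\sigma_u)(1-\sigma_v)+(\gamma-1)\sigma_u\sigma_v\big).
\end{equation}
Summing over $\omega$ gives $\mu$, and summing over $\sigma$ gives $\nu$. The two conditional distributions are the two halves of a Swendsen--Wang step. These definitions also make sense on multigraphs, in which we allow loops. The next lemma is proved in Section~\ref{sec:properties}.

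\begin{lemma}\label{lem:rcmono}
Let $\beta\ge1$ and $\lambda\le\lambda_c$. On every multigraph with fields in $(0,\lambda]$, the distribution $\nu$ is monotone and $\Eb[\sigma_v\mid\omega]$ is increasing in $\omega$ for every $v$. Moreover, $\lambda_K\le\lambda(\rho\lambda)^{|K|-1}\le\lambda$ for connected $K$, and $\nu(\omega\cup e)/\nu(\omega)\ge(\gamma-1)/(1+\lambda)^2$ for $e\notin\omega$.
\end{lemma}

The \emph{influence} of a coordinate $i$ on a coordinate $j$ is
\[\Ic_\pi(i\to j)=\pi(x_j=1\mid x_i=1)-\pi(x_j=1\mid x_i=0)=\Cov_\pi(x_i,x_j)/\Var_\pi(x_i).\]
For $S\subseteq U$ and $t\ge0$, let $\pi_{S,t}(x)\propto\pi(x)\,\emm^{t|x|}\,\one[x\cap S=\emptyset]$. If $\pi$ is monotone, then so is $\pi_{S,t}$, as a distribution on $\{0,1\}^{U\setminus S}$.

Call $\lambda$ \emph{admissible} if $\lambda<\lambda_c$, or if $\lambda=\lambda_c$ and $\beta<\gamma$. Let $\delta(t)=\min\{1,\,t+\log(\lambda_c/\lambda)\}$. For any constant $C>0$,
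\begin{equation}\label{eq:integral}
\int_0^\infty\min\Big\{n^2,\frac{C\emm^{-t/C}}{\delta(t)}\Big\}\,dt=
\begin{cases}O(1)&\text{if }\lambda<\lambda_c,\\ O(\log n)&\text{if }\lambda=\lambda_c.\end{cases}
\end{equation}
The main ingredient is the following influence bound, proved in Section~\ref{sec:influence}.

\begin{lemma}\label{lem:edges}
Let $\beta\ge1$ and let $\lambda$ be admissible. There is a constant $C$ such that, for every instance, all $S\subset E$, $e\in E\setminus S$ and $t\ge0$ with $\delta(t)>0$,
\[\sum_{f\ne e}\Ic_{\nu_{S,t}}(e\to f)\le C\emm^{-t/C}/\delta(t).\]
\end{lemma}

We pass from influences to mixing through the following inequality.

\begin{definition}
Let $w_i>0$ for $i\in U$, and let $W(x)=\sum_iw_ix_i$. A monotone distribution $\pi$ satisfies the \emph{covariance inequality} with weights $w$ and multiplier $M\ge1$ if, for every increasing $f$,
\[\Cov_\pi(f,W)\le M\sum_{i\in U}w_i\,\Eb_\pi\big[f(x\cup i)-f(x)\big].\]
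\end{definition}

\begin{lemma}\label{lem:local}
Let $\pi$ be monotone, and let $\eta:(0,\infty)\to[0,\infty)$ be continuous and integrable. Suppose that $\sum_{j\ne i}w_j\,\Ic_{\pi_{S,t}}(i\to j)\le\eta(t)w_i$ for all $S\subset U$, $i\notin S$ and $t>0$. Then $\pi$ satisfies the covariance inequality with weights $w$ and multiplier $\exp\big(\int_0^\infty\eta(t)\,dt\big)$.
\end{lemma}

\begin{lemma}\label{lem:mixing}
Let $\pi$ be monotone and satisfy the covariance inequality with weights $w$ and multiplier $M$. Suppose that each coordinate equals $1$ with probability at least $b$, whatever the values of the others. Then its Glauber dynamics has
\[\Tmix(\epsilon)\le\Big\lceil\frac{M|U|}{b}\log\frac{\sum_iw_i}{\epsilon\min_iw_i}\Big\rceil.\]
\end{lemma}

These two lemmas are proved in Section~\ref{sec:mixing}. Theorem~\ref{thm:rc} now follows.

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
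By Lemma~\ref{lem:rcmono}, $\nu$ is monotone, and each edge is open with conditional probability $b=\Omega(1)$. Take all weights equal to $1$. The total influence of an edge is at most $n^2$, and it also satisfies the bound of Lemma~\ref{lem:edges}. By Lemma~\ref{lem:local} and \eqref{eq:integral}, the covariance inequality holds with $M=O(1)$ if $\lambda<\lambda_c$, and with $M=n^{O(1)}$ if $\lambda=\lambda_c$. Apply Lemma~\ref{lem:mixing}.
\end{proof}

\section{Influence bounds via amortisation}\label{sec:influence}

We use the FKG inequality \cite{FKG} throughout: under a monotone distribution, any two increasing functions have non-negative covariance.

\subsection{The budget of a vertex}

\begin{definition}
For a vertex $v$ of a multigraph and $i\in\{0,1\}$, let $Z^i$ be the total weight of the spin configurations with $\sigma_v=i$, omitting the factor $\lambda_v$. The \emph{budget} of $v$ is $\alpha_v=\log(Z^1/Z^0)$.
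\end{definition}

Thus $\mu(\sigma_v=0)/\mu(\sigma_v=1)=\lambda_v\emm^{-\alpha_v}$. On a tree, $\alpha_v$ is a sum of contributions from the subtrees below $v$, like the branching value of \cite{BGGS}. We will bound the total influence of $v$ by its budget. The budget can be large, but then $v$ is exponentially unlikely to have spin $0$.

We need some elementary facts about $\lambda_c$, which are proved in Section~\ref{sec:properties}. For $z\in(-\log\beta,\log\gamma)$, write $\hb=\beta\emm^z>1$ and $\hg=\gamma\emm^{-z}>1$, and let
\[\phi(z)=z\Big(\frac{\hb}{\hb-1}+\frac{\hg}{\hg-1}\Big)+\log\frac{\hg-1}{\hb-1}.\]

\begin{lemma}\label{lem:threshold}
\begin{enumerate}
\item[(a)] For $z\ge0$ in this interval, $\phi(z)\ge\log\lambda_c$ and $\frac{z}{\hg-1}\le2\phi(z)+2$.
\item[(b)] If $\beta\ge1$, then $\rho\lambda_c\le1$, with strict inequality when $\beta<\gamma$.
\item[(c)] Let $\beta\ge1$, $\beta_t=1+\emm^t(\beta-1)$ and $\gamma_t=1+\emm^t(\gamma-1)$. Then $\log\lambda_c(\beta_t,\gamma_t)$ is identically $0$ if $\beta=\gamma$, and has a continuous positive derivative in $t$ if $\beta<\gamma$.
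\end{enumerate}
\end{lemma}

\subsection{Amortising over deletion and contraction}

For vertices $v,u$, let $\Ic(v\to u)\ge0$ be the influence under $\mu$. For $\beta\ge1$ and an edge $f$, let
\[\Ic(v\to f)=\Pr(f\in\omega\mid\sigma_v=1)-\Pr(f\in\omega\mid\sigma_v=0)\]
under \eqref{eq:joint}. If the fields are at most $\lambda_c$, then $\Ic(v\to f)\ge0$ by Lemma~\ref{lem:rcmono} and FKG.

\begin{lemma}\label{lem:amortise}
Let $c\in[0,\frac12]$ and $\Lambda>0$ satisfy
\begin{equation}\label{eq:slack}
\log\Lambda\le(1-2c)\log\lambda_c-3c.
\end{equation}
For every multigraph $G$ with fields in $(0,\Lambda]$ and every vertex $v$,
\begin{equation}\label{eq:amortise}
\sum_{u\ne v}\log\Big(\frac{\Lambda}{\lambda_u}\Big)\,\Ic(v\to u)+c\sum_{f\in E}\Ic(v\to f)\le\alpha_v.
\end{equation}
When $\beta<1$, we take $c=0$ and omit the second sum.
\end{lemma}

\begin{proof}
Note that $\Lambda\le\lambda_c$. Write $J$ for the left side of \eqref{eq:amortise}, and $\alpha=\alpha_v$. We use induction on the number of edges. If no edge meets $v$, then $J=\alpha=0$. If there is a loop at $v$, deleting it does not change the spin distributions conditioned on $\sigma_v$. It decreases $\alpha$ by $\log(\gamma/\beta)$ and $J$ by $c(1/\beta-1/\gamma)\le\log(\gamma/\beta)$, so the claim follows by induction.

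Otherwise, let $e=vu$ be an edge with $u\ne v$. Let $Z_{ij}$ be the weight in $G-e$ of the configurations with $\sigma_v=i$ and $\sigma_u=j$, omitting the fields at $v$ and $u$. For any real $z$,
\begin{equation}\label{eq:split}
\begin{aligned}
Z^1&=\gamma Z_{11}+\lambda_uZ_{10}=\emm^z\big(Z_{11}+\lambda_u\emm^{-z}Z_{10}\big)+\emm^z(\hg-1)Z_{11},\\
Z^0&=Z_{01}+\beta\lambda_uZ_{00}=\big(Z_{01}+\lambda_u\emm^{-z}Z_{00}\big)+\emm^{-z}(\hb-1)\lambda_uZ_{00},
\end{aligned}
\end{equation}
where again $\hb=\beta\emm^z$ and $\hg=\gamma\emm^{-z}$. Let $P_i=\mu(\sigma_u=i\mid\sigma_v=i)$. The last terms in the two lines make up the fractions
\[\xi_1(z)=P_1(1-1/\hg)\qquad\text{and}\qquad\xi_0(z)=P_0(1-1/\hb)\]
of $Z^1$ and $Z^0$, respectively.

We first find $z\ge0$ at which these fractions agree. Let $z_0=\max\{0,-\log\beta\}<\log\gamma$. If $\beta<1$, then $\xi_0(z_0)=0<\xi_1(z_0)$. If $\beta\ge1$, then $z_0=0$ and
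\begin{equation}\label{eq:ve}
\xi_1(0)-\xi_0(0)=P_1(1-1/\gamma)-P_0(1-1/\beta)=\Ic(v\to e)\ge0.
\end{equation}
Also $\xi_1(\log\gamma)=0<\xi_0(\log\gamma)$. So there is $z\in[z_0,\log\gamma)$ with $\xi_0(z)=\xi_1(z)=:\xi$. For this $z$ we have $\hg>1$, hence $\xi\in(0,1)$, and hence $\hb>1$.

Let $G'$ be $G-e$ with the field at $u$ lowered to $\lambda_u\emm^{-z}$. Let $G''$ be $G-e$ with $u$ merged into $v$, keeping all loops and parallel edges and discarding $\lambda_u$. Both systems have fewer edges than $G$ and fields in $(0,\Lambda]$. We mark their quantities by primes. Given $\sigma_v$ and $\sigma_u$, the other spins have the same distribution in all three systems. Therefore \eqref{eq:split} gives, for both $i=0$ and $i=1$,
\begin{equation}\label{eq:mixture}
\mu(\cdot\mid\sigma_v=i)=(1-\xi)\,\mu'(\cdot\mid\sigma_v=i)+\xi\,\mu''(\cdot\mid\sigma_v=i),
\end{equation}
where $\sigma_u=\sigma_v$ under $\mu''$. For $f\neq e$, the probability that $f$ is open given $\sigma$ is the same function of $\sigma$ in all three systems. So every influence except $\Ic(v\to e)$ splits according to \eqref{eq:mixture}. The coefficient of $u$ in $J'$ is larger by $z$ than in $J$, and so
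\begin{equation}\label{eq:J}
J=(1-\xi)\big(J'-z\,\Ic'(v\to u)\big)+\xi\big(J''+\log(\Lambda/\lambda_u)\big)+c\,\Ic(v\to e).
\end{equation}
Here $(1-\xi)\Ic'(v\to u)=\Ic(v\to u)-\xi=P_0+P_1-1-\xi$.

Since the two fractions agree, $Z^1/Z^0$ equals both the ratio of the first terms and the ratio of the last terms on the right of \eqref{eq:split}. That is,
\[\alpha=\alpha'+z\qquad\text{and}\qquad\alpha=\alpha''+2z+\log\frac{\hg-1}{\hb-1}-\log\lambda_u.\]
Average these with weights $1-\xi$ and $\xi$, subtract \eqref{eq:J}, and use the induction hypotheses $J'\le\alpha'$ and $J''\le\alpha''$. We obtain
\begin{align*}
\alpha-J&\ge z(P_0+P_1)+\xi\log\frac{\hg-1}{\hb-1}-\xi\log\Lambda-c\,\Ic(v\to e)\\
&=\xi\big(\phi(z)-\log\Lambda\big)-c\,\Ic(v\to e),
\end{align*}
because $P_0=\xi\hb/(\hb-1)$ and $P_1=\xi\hg/(\hg-1)$. When $\beta\ge1$, \eqref{eq:ve} and Lemma~\ref{lem:threshold}(a) give
\[\Ic(v\to e)\le P_1(1-1/\gamma)=\xi\Big(1+\frac{1-\emm^{-z}}{\hg-1}\Big)\le\xi\big(2\phi(z)+3\big).\]
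In all cases, $\alpha-J\ge\xi\big((1-2c)\phi(z)-3c-\log\Lambda\big)$. This is non-negative by Lemma~\ref{lem:threshold}(a) and \eqref{eq:slack}.
\end{proof}

\subsection{Influences between edges}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
The distribution $\nu_{S,t}$ is the random-cluster distribution of the simple graph $G-S$ with activities $(\beta_t,\gamma_t)$, which have the same $\rho$. We work with these activities. By Lemma~\ref{lem:threshold}(c), condition \eqref{eq:slack} holds for them with $\Lambda=\lambda$ and some $c=\Omega(\delta(t))$. Indeed, if $\lambda<\lambda_c$, a constant $c$ works for all $t$; and if $\lambda=\lambda_c$, then $\log\lambda_c(\beta_t,\gamma_t)\ge\log\lambda+\Omega(\min\{1,t\})$. By Lemma~\ref{lem:threshold}(b), $\rho\lambda<1$.

We first bound the effect of pinning one vertex to $1$. Consider a vertex $v$ of any simple graph with fields in $(0,\lambda]$. Let $p=\mu(\sigma_v=0)$ and
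\[\theta=\Eb\big[|\omega|\,\big|\,\sigma_v=1\big]-\Eb|\omega|=p\sum_f\Ic(v\to f).\]
Since $p\le\lambda\emm^{-\alpha_v}$, Lemma~\ref{lem:amortise} gives $\theta\le p\log(\lambda/p)/c\le\sqrt{\lambda p}/c$. By Lemma~\ref{lem:rcmono}, each edge is closed with probability at most $q=(1+\lambda)^2/(\gamma_t-1)=O(\emm^{-t})$. Let $s=\lfloor t\rfloor+1$. If the component of $v$ in the graph has at most $s$ vertices, then $v$ influences at most $s^2$ edges, and $\theta\le s^2q$. Otherwise $v$ lies in a subtree with $s$ edges. These edges are all open with probability at least $1-sq$, so $p\le sq+\lambda(\rho\lambda)^s$. In both cases, for a suitable constant $C_0$,
\begin{equation}\label{eq:theta}
\theta\le\theta_t:=C_0\emm^{-t/C_0}/\delta(t).
\end{equation}
By continuity, \eqref{eq:theta} remains true when another vertex has field $0$, that is, when it is pinned to $1$.

Now let $e=uv$, and take expectations under \eqref{eq:joint} on $G-S-e$. This is the distribution conditioned on $e$ being closed. Conditioning on $e$ being open instead reweights it by
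\[Y=\sigma_u\sigma_v+\rho(1-\sigma_u)(1-\sigma_v)=(1+\rho)\sigma_u\sigma_v-\rho\sigma_u-\rho\sigma_v+\rho.\]
So the sum in the lemma equals $\Cov(Y,|\omega|)/\Eb Y$, and it is non-negative by FKG. Both $\sigma_u$ and $\sigma_v$ have non-negative covariance with $|\omega|$, and $\Eb Y\ge\Eb[\sigma_u\sigma_v]$. Hence the sum is at most
\[\frac{2\,\Cov(\sigma_u\sigma_v,|\omega|)}{\Eb[\sigma_u\sigma_v]}=2\Big(\Eb\big[|\omega|\,\big|\,\sigma_u=\sigma_v=1\big]-\Eb|\omega|\Big)\le4\theta_t,\]
where we pinned $u$ and then $v$, using \eqref{eq:theta} each time.
\end{proof}

\section{From weighted influences to optimal mixing}\label{sec:mixing}

\subsection{Preliminaries}

The following consequence of FKG goes back to Newman \cite{New}. It holds because both functions $\sum_iL_ix_i\pm g$ are increasing.

\begin{fact}\label{fact:lip}
Let $\pi$ be monotone and $f$ increasing. If flipping coordinate $i$ changes $g$ by at most $L_i$, for each $i$, then $|\Cov_\pi(f,g)|\le\sum_iL_i\,\Cov_\pi(f,x_i)$.
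\end{fact}

We call $g$ \emph{$L$-Lipschitz} if one can take all $L_i=L$.

We also use the following \emph{revealing process} (cf.\ \cite{CE}). Let $X\sim\pi$ be a random element of a finite set. Take finitely many events $B_i$, each with an independent exponential clock of rate $r_i$. Let $S_t$ be the set of $i$ such that $X\in B_i$ and the clock of $i$ has rung by time $t$. By Bayes' rule, the distribution of $X$ given $(S_s)_{s\le t}$ is
\begin{equation}\label{eq:posterior}
\pi_t(x)\propto\pi(x)\prod_{i\in S_t}\one_{B_i}(x)\prod_{i\notin S_t}\exp\big(-tr_i\one_{B_i}(x)\big).
\end{equation}

\begin{lemma}\label{lem:reveal}
For any functions $f,g$, with the terms where $\pi_t(B_i)=0$ omitted,
\[\frac{d}{dt}\Eb\big[\Cov_{\pi_t}(f,g)\big]=-\Eb\sum_{i\notin S_t}r_i\,\frac{\Cov_{\pi_t}(f,\one_{B_i})\,\Cov_{\pi_t}(g,\one_{B_i})}{\pi_t(B_i)}.\]
\end{lemma}

\begin{proof}
The expected covariance is a finite sum of smooth functions of $t$. By the law of total covariance, its decrease between times $t$ and $t+h$ is the expected product of the increments of $\Eb_{\pi_t}f$ and $\Eb_{\pi_t}g$. Condition on the process up to time $t$. With probability $hr_i\pi_t(B_i)+O(h^2)$, the index $i\notin S_t$ is the only one revealed in this interval. The increment for $f$ is then $\Cov_{\pi_t}(f,\one_{B_i})/\pi_t(B_i)+O(h)$, and likewise for $g$. If nothing is revealed, both increments are $O(h)$. Two or more indices are revealed with probability $O(h^2)$. Divide by $h$ and let $h\to0$.
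\end{proof}

\subsection{The covariance inequality}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Run the revealing process with $B_i=\{x_i=0\}$ and $r_i=1$. By \eqref{eq:posterior}, $\pi_t=\pi_{S_t,t}$. Let $f$ be increasing, and let $F(t)=\Eb[\Cov_{\pi_t}(f,W)]$. For $i\notin S_t$ we have $\Cov_{\pi_t}(f,x_i)\ge0$ by FKG, and
\[\frac{\Cov_{\pi_t}(W,x_i)}{\pi_t(x_i=0)}=\pi_t(x_i=1)\Big(w_i+\sum_{j\ne i}w_j\Ic_{\pi_t}(i\to j)\Big)\le(1+\eta(t))w_i.\]
Lemma~\ref{lem:reveal} therefore gives
\[F'(t)\ge-(1+\eta(t))\,\Eb\sum_{i\notin S_t}w_i\Cov_{\pi_t}(f,x_i)=-(1+\eta(t))F(t).\]
It follows that $\Cov_\pi(f,W)=F(0)\le\exp\big(\int_0^\infty\eta\big)\,\emm^tF(t)$ for all $t$.

It remains to let $t\to\infty$. Fix $y\subseteq U$ and $S=U\setminus y$. Then $\Pr(S_t=S)\to\pi(y)$. The distribution $\pi_{S,t}$ gives mass $(1+o(1))\emm^{-t}\pi(y\setminus i)/\pi(y)$ to $y\setminus i$ for each $i\in y$, mass $o(\emm^{-t})$ to smaller sets, and the rest to $y$. Hence
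\[\lim_{t\to\infty}\emm^tF(t)=\sum_y\sum_{i\in y}\pi(y\setminus i)\,w_i\big(f(y)-f(y\setminus i)\big)=\sum_iw_i\,\Eb_\pi\big[f(x\cup i)-f(x)\big].\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Let $P_i$ denote conditional expectation given all coordinates except $i$, so that the transition operator is $P=\frac1{|U|}\sum_iP_i$. Since $\pi$ is monotone, updating all starting states with the same coordinate and the same uniform random number preserves their order. In particular, $P$ maps increasing functions to increasing functions.

Let $f$ be increasing and let $q_i=P_ix_i\ge b$. By the law of total covariance,
\begin{align*}
\Cov_\pi(f,W)-\Cov_\pi(P_if,W)&=w_i\,\Eb_\pi\big[q_i(1-q_i)\big(f(x\cup i)-f(x\setminus i)\big)\big]\\
&\ge b\,w_i\,\Eb_\pi\big[f(x\cup i)-f(x)\big].
\end{align*}
Averaging over $i$ and using the covariance inequality gives $\Cov_\pi(Pf,W)\le\big(1-\frac b{M|U|}\big)\Cov_\pi(f,W)$. We iterate this, starting from the increasing mean-zero function $f=\one_{\{U\}}/\pi(U)-\one_{\{\emptyset\}}/\pi(\emptyset)$. By reversibility,
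\[(P^TW)(U)-(P^TW)(\emptyset)=\Cov_\pi(P^Tf,W)\le\emm^{-bT/(M|U|)}\sum_iw_i.\]
The left side is at least $\min_iw_i$ times the probability that the coupled chains from $U$ and $\emptyset$ differ at time $T$. When these two agree, the chains from all starting states agree.
\end{proof}

\section{Proofs for the Glauber and Swendsen--Wang dynamics}

\subsection{Glauber dynamics on spins}

Let $d_v$ be the degree of $v$ in $G$. Here we need weights that grow with the degree.

\begin{lemma}\label{lem:spin}
Let $\beta\le1$. On every instance, $\mu$ satisfies the covariance inequality with weights $w_v=\max\{1,d_v\}$. The multiplier is $O(1)$ if $\lambda<\lambda_c$, and $n^{O(1)}$ if $\lambda=\lambda_c$.
\end{lemma}

\begin{proof}[Proof for $\beta<1$]
Fix $S\subset V$, $v\notin S$ and $t>0$, and take influences under $\mu_{S,t}$. Isolated vertices neither exert nor receive influence, so we need to bound $J=\sum_{u\ne v}d_u\Ic(v\to u)$. Trivially $J\le n^2$.

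The distribution $\mu_{S,t}$ is the two-spin system on $G-S$ in which $\lambda_u$ is multiplied by $\emm^{-t}$, and by $\beta$ for each neighbour of $u$ in $S$. Let
\[D=\frac{2\sqrt{\beta\gamma}}{\sqrt{\beta\gamma}-1}\qquad\text{and}\qquad\zeta=\min\Big\{\frac12\log\frac1\beta,\ \frac{\delta(t)}D\Big\}=\Omega(\delta(t)).\]
The distribution does not change if we replace $(\beta,\gamma)$ by $(\beta\emm^\zeta,\gamma\emm^{-\zeta})$ and multiply each field by $\emm^{-\zeta}$ once for every incident edge of $G-S$. The new activities have threshold $\Lambda=\lambda_c\emm^{-D\zeta}\ge\lambda\emm^{-t}$. The new field at $u$ is at most $\Lambda\emm^{-\zeta d_u}$. The new budget of $v$ is at most $d_v\log\gamma$, since changing $\sigma_v$ from $0$ to $1$ multiplies each edge weight by at most $\gamma$. Lemma~\ref{lem:amortise} with $c=0$ now gives
\begin{equation}\label{eq:Jspin}
J\le d_v\log(\gamma)/\zeta.
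\end{equation}

To obtain decay in $t$, let $u\notin S\cup\{v\}$. The probability that $\sigma_u=0$ given all other spins depends only on the neighbours of $u$, and lies in $[0,\lambda\emm^{-t}\beta^{d_u}]$. By Fact~\ref{fact:lip},
\[\Ic(v\to u)\le\lambda\emm^{-t}\beta^{d_u}\sum_{x:\,xu\in E}\Ic(v\to x),\]
where $\Ic(v\to v)=1$. Multiply by $d_u$ and sum over $u$. Since $\sup_dd\beta^d<\infty$, we get $J\le O(\emm^{-t})(d_v+J)$. By \eqref{eq:Jspin}, this is $O(\emm^{-t}/\delta(t))\,d_v$. Apply Lemma~\ref{lem:local} and \eqref{eq:integral}.
\end{proof}

When $\beta=1$, pinning a neighbour to $0$ no longer lowers the field, and this argument breaks down. We transfer the covariance inequality from $\nu$ instead.

\begin{proof}[Proof for $\beta=1$]
Now $\rho=0$. Given $\omega$, the endpoints of open edges have spin $1$, and every other vertex $v$ independently has spin $0$ with probability $\lambda_v/(1+\lambda_v)$. Write $\sigma\cup e$ for $\sigma$ with both endpoints of $e$ set to $1$. Let $f$ be increasing with $\Eb_\mu f=0$, and let $h(\omega)=\Eb[f\mid\omega]$. Then $h(\omega\cup e)=\Eb[f(\sigma\cup e)\mid\omega]$, so $h$ is increasing. Moreover,
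\begin{equation}\label{eq:dirichlet}
\mathcal D:=\sum_e\Eb[h(\omega\cup e)-h(\omega)]=\sum_e\Eb[f(\sigma\cup e)-f(\sigma)]\le(1+\lambda)\sum_vd_v\,\Eb[f(\sigma\cup v)-f(\sigma)].
\end{equation}
For the inequality, set the endpoints of $e$ to $1$ one at a time, and note that the law of $\sigma\cup u$ is pointwise at most $(1+\lambda)\mu$.

Let $e=vu$. Consider the map $(\sigma,\omega)\mapsto(\sigma\cup e,\omega\cup e)$ on pairs of positive weight with $\sigma_v=0$. Its image consists of the pairs in which $e$ is the only open edge at $v$. Each of these has one preimage with $\sigma_u=1$. It has another with $\sigma_u=0$ exactly when $e$ is also the only open edge at $u$. Comparing weights, $\Eb[f(\sigma\cup e)\one_{\sigma_v=0}]=\Eb[f(\sigma)g_{v,e}(\omega)]$, where
\[g_{v,e}(\omega)=\frac{\lambda_v}{\gamma-1}\,\one[e\text{ is the only open edge at }v]\,\big(1+\lambda_u\one[e\text{ is the only open edge at }u]\big).\]
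Therefore
\[\Cov(f,\sigma_v)=-\Eb[f\one_{\sigma_v=0}]\le\Eb[f(\sigma\cup e)-f(\sigma)]-\Cov(h,g_{v,e}).\]
Summing over all incident pairs $(v,e)$ gives $\sum_vd_v\Cov(f,\sigma_v)\le2\mathcal D-\Cov(h,g)$, where $g=\sum g_{v,e}$.

The function $(\gamma-1)g$ has a term $\lambda_v$ for each vertex $v$ of degree one in $\omega$, and a term $2\lambda_u\lambda_v$ for each component consisting of a single edge $uv$. So $g$ is $L$-Lipschitz with $L=(2\lambda+4\lambda^2)/(\gamma-1)$. Let $M$ be the multiplier for $\nu$ from the proof of Theorem~\ref{thm:rc}. By Fact~\ref{fact:lip}, $-\Cov(h,g)\le L\,\Cov(h,|\omega|)\le LM\mathcal D$. Hence $\sum_vd_v\Cov(f,\sigma_v)\le(2+LM)\mathcal D$. An isolated vertex $v$ is independent of the rest, so it satisfies $\Cov(f,\sigma_v)\le\Eb[f(\sigma\cup v)-f(\sigma)]$. With \eqref{eq:dirichlet}, this gives the multiplier $(2+LM)(1+\lambda)$.
\end{proof}

\subsection{Swendsen--Wang dynamics}

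Let $\beta\ge1$ and $\lambda<\lambda_c$, and let $\kappa=\max\{\frac12,\rho\lambda\}<1$. For a connected subgraph $K$, possibly a single vertex, let $a_K=|K|\kappa^{|K|-1}$. Let $\one_K(\omega)$ indicate that $K$ is a component of $(V,\omega)$, and write $\Pr(K)$ for the probability of this event. We need a form of spectral independence for components.

\begin{lemma}\label{lem:clusters}
There is a constant $C$ such that, on every simple graph with fields in $(0,\lambda]$ and for every function $f$ of $\omega$,
\[\sum_Ka_K\frac{\Cov_\nu(f,\one_K)^2}{\Pr(K)}\le C\,\Var_\nu(f).\]
\end{lemma}

\begin{proof}
The best constant is the largest eigenvalue of the Gram matrix of the functions $\sqrt{a_K/\Pr(K)}\,(\one_K-\Pr(K))$. This matrix is similar to the one with $(K,A)$ entry $a_A(\Pr(A\mid K)-\Pr(A))$. Let $F_K$ be the set of edges meeting $V(K)$, and let $\partial K\subseteq F_K$ consist of those with exactly one end in $V(K)$. We use the weights $\psi_K=|K|^2+|\partial K|\ge|F_K|$. The spectral radius is at most the largest weighted absolute row sum. It therefore suffices to show, for every $K$ and all signs $s_A=\pm1$, that
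\begin{equation}\label{eq:row}
\Eb[g\mid K]-\Eb g=O(\psi_K),\qquad\text{where }g=\sum_As_aa_A\psi_A\one_A.
\end{equation}

We first show that every $1$-Lipschitz function $h$ satisfies
\begin{equation}\label{eq:lipK}
\big|\Eb[h\mid K]-\Eb h\big|=O(\psi_K).
\end{equation}
Let $\mathcal C$ be the event that all edges of $F_K$ are closed. The edges outside $F_K$ have the same law given $K$ as given $\mathcal C$, so $|\Eb[h\mid K]-\Eb[h\mid\mathcal C]|\le|F_K|$. Fact~\ref{fact:lip}, applied to the increasing function $-\one_{\mathcal C}$, gives $|\Eb[h\mid\mathcal C]-\Eb h|\le\Eb|\omega|-\Eb[|\omega|\mid\mathcal C]$. This is $O(|F_K|)$, by closing the edges one at a time and using Lemma~\ref{lem:edges} with $t=0$. This proves \eqref{eq:lipK}.

Flipping an edge changes at most three of the indicators $\one_A$. So any sum of these indicators with bounded coefficients is $O(1)$-Lipschitz, and \eqref{eq:lipK} handles the part $\sum_As_aa_A|A|^2\one_A$ of $g$. The remaining part is
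\[g_1=\sum_A\sum_{e\in\partial A}s_aa_A\one_A,\]
whose coefficients grow with the degrees. We remove this growth by opening the edge $e$ in each term. For $e\in\partial A$, let $\one_{A,e}$ indicate that $\omega\cap F_A=E(A)\cup\{e\}$. In that case we call $A$ \emph{pendant}: the edge $e$ is a bridge that splits its component into $A$ and another part $B$. Define
\[g_2=\sum_A\sum_{e\in\partial A}s_aa_A\one_{A,e}\,\frac{\nu(\omega\setminus e)}{\nu(\omega)},\qquad\text{where}\quad\frac{\nu(\omega\setminus e)}{\nu(\omega)}=\frac{1+\lambda_A}{\gamma-1}\cdot\frac{1+\lambda_B}{1+\rho\lambda_A\lambda_B}.\]
Corresponding terms of $g_1$ and $g_2$ have the same expectation. They also have the same expectation given $K$, unless $e\in F_K$. For each $e$ and $\omega$, each sum has at most two non-zero terms, and these are $O(1)$. Thus $\Eb g_1=\Eb g_2$ and $\Eb[g_1-g_2\mid K]=O(\psi_K)$. By \eqref{eq:lipK}, it remains to prove that $g_2$ is $O(1)$-Lipschitz.

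The last fraction above lies in $[1,1+\lambda_B]$, so we may write
\[g_2=\frac1{\gamma-1}\sum_{A\text{ pendant}}s_aa_A(1+\lambda_A)+g_3,\]
where each pair $(A,B)$ contributes $O(a_A\kappa^{|B|})$ to $g_3$. A component with $k$ vertices has fewer than $2k$ such pairs. Its total contribution to $g_3$ depends only on the component and is $O(k^2\kappa^k)=O(1)$. So $g_3$ is $O(1)$-Lipschitz.

In the first sum, flipping an edge affects only those $A$ that contain one of its ends. In any configuration, a vertex $x$ lies in at most $j$ pendant subgraphs with $j$ vertices. To see this, fix one of them, $A$. The bridge of any other must lie inside $A$, since a bridge beyond $A$ leaves more than $j$ vertices on the side of $x$. But $A$ contains at most $j-1$ bridges. So the first sum has Lipschitz constant $O(\sum_jj^2\kappa^{j-1})=O(1)$. This proves \eqref{eq:row}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:glauber} and~\ref{thm:sw} and Corollary~\ref{cor:sampler}}

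\begin{proof}[Proof of Theorem~\ref{thm:glauber}]
For $\beta\le1$, each spin equals $1$ with probability at least $1/(1+\lambda)$, whatever the other spins are. Combine Lemmas~\ref{lem:spin} and~\ref{lem:mixing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
For a function $f$ of $\omega$, let $Tf=\Eb[f\mid\sigma]$. The Swendsen--Wang operator is $TT^*$. It is positive semidefinite, and its second eigenvalue is $\sup_f\Var(Tf)/\Var(f)$. So it suffices to prove that $\Eb[\Var(f\mid\sigma)]=\Omega(\Var(f))$.

Run the revealing process on $(\sigma,\omega)$, with an event $B_K$ for each connected subgraph $K$. The event is that $K$ is a component with spin $0$, and its rate is $|K|$. Let $H$ be obtained from $G$ by deleting the vertices of the components revealed by time $t$. By \eqref{eq:posterior}, $\pi_t$ fixes everything outside $H$, and on $H$ it is the distribution \eqref{eq:joint} with fields $\lambda_v\emm^{-t}$. Under $\pi_t$, a component $K$ in $H$ has spin $0$ with a probability $p_K$ that does not depend on the rest of $\omega$, and $|K|p_K\le\lambda\emm^{-t}a_K$ by Lemma~\ref{lem:rcmono}. Let $F(t)=\Eb[\Var_{\pi_t}(f)]$. Lemmas~\ref{lem:reveal} and~\ref{lem:clusters} give
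\[-F'(t)=\Eb\sum_{K\subseteq H}|K|\,p_K\,\frac{\Cov_{\pi_t}(f,\one_K)^2}{\pi_t(\one_K=1)}\le C\lambda\emm^{-t}F(t).\]
Hence $F(t)\ge\emm^{-C\lambda}\Var(f)$ for all $t$. As $t\to\infty$, all components with spin $0$ are revealed, and these determine $\sigma$. So $\lim_{t\to\infty}F(t)\le\Eb[\Var(f\mid\sigma)]$, and the gap is at least $\emm^{-C\lambda}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sampler}]
For $\beta\le1$, use Theorem~\ref{thm:glauber}; a step has expected cost $O(1+m/n)$. For $\beta>1$, use Theorem~\ref{thm:rc}, starting from $\omega=\emptyset$, and assign spins to the components at the end. To update $e$, we need to know whether its ends are connected in $\omega\setminus e$, and the values $\lambda_K$ of their components. The dynamic connectivity structure of \cite{HLT} maintains a spanning forest, stored in balanced trees, in amortised time $O(\log^2n)$ per insertion or deletion. Storing products of fields and sums of open degrees in these trees gives $\lambda_K$ within the same bound.
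\end{proof}

\section{Properties of the model used in our proofs}\label{sec:properties}

\subsection{The threshold}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
(a) Differentiating gives
\[\phi'(z)=z\Big(\frac{\hg}{(\hg-1)^2}-\frac{\hb}{(\hb-1)^2}\Big).\]
The function $x/(x-1)^2$ is strictly decreasing for $x>1$, and $\hb=\hg=\sqrt{\beta\gamma}$ at $z^*=\frac12\log(\gamma/\beta)\ge0$. So, on $z\ge0$, the function $\phi$ strictly decreases up to $z^*$ and increases afterwards. Its minimum is $\phi(z^*)=\log\lambda_c$.

For the second claim, let $y=z/(\hg-1)$. Since $\hb/\hg\le\emm^{2z}$,
\[\frac{\hb-1}{\hg-1}=\frac{\hb}{\hg}\Big(1+\frac{1-\hg/\hb}{\hg-1}\Big)\le\emm^{2z}(1+2y).\]
The first term of $\phi(z)$ is at least $2z+y$. Hence $\phi(z)\ge y-\log(1+2y)\ge y/2-1$.

(b) If $\beta=1$, then $\rho=0$. If $\beta>1$, then $\log(1/\rho)=\phi(0)\ge\phi(z^*)$, and the inequality is strict when $z^*>0$.

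(c) The case $\beta=\gamma$ is clear. Otherwise, let $g=\gamma-1>b=\beta-1\ge0$ and $s=\emm^t$. Then $\log\lambda_c(\beta_t,\gamma_t)=a(s)/k(s)$, where
\[a(s)=\log\frac{1+sg}{1+sb},\qquad k(s)=1-R(s)^{-1/2},\qquad R(s)=(1+sg)(1+sb).\]
We have $a(0)=k(0)=0$, $k'>0$ and $(R')^2=4gbR+(g-b)^2$. Therefore
\[\frac{a'}{k'}=\frac{2(g-b)\sqrt R}{R'}=\frac{2(g-b)}{\sqrt{4gb+(g-b)^2/R}},\]
which is strictly increasing in $s$. By Cauchy's mean value theorem, $a/k<a'/k'$ for $s>0$. Hence $(a/k)'=(k'/k)(a'/k'-a/k)>0$.
\end{proof}

\subsection{Monotonicity of the random-cluster distribution}

\begin{proof}[Proof of Lemma~\ref{lem:rcmono}]
We have $\rho\le1$, and $\rho\lambda\le1$ by Lemma~\ref{lem:threshold}(b). A connected $K$ has at least $|K|-1$ edges, which gives the bound on $\lambda_K$. Let $y_v(\omega)=\lambda_K$ for the component $K$ of $v$. Opening an edge multiplies $y_v$ by $1$, by $\rho$, or by $\rho\lambda_{K'}\le1$ for another component $K'$. So $y_v$ is non-increasing in $\omega$, and $\Eb[\sigma_v\mid\omega]=1/(1+y_v)$ is increasing.

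For $e=uv\notin\omega$, we have $\nu(\omega\cup e)/\nu(\omega)=(\gamma-1)Q$, where
\[Q=\frac{1+\rho y_uy_v}{(1+y_u)(1+y_v)}\quad\text{if $u,v$ are not connected in $\omega$,}\qquad Q=\frac{1+\rho y_u}{1+y_u}\quad\text{otherwise.}\]
Both expressions are at least $(1+\lambda)^{-2}$. Both are non-increasing in $y_u,y_v\in[0,\lambda]$, since $\rho\le1$ and $\rho\lambda\le1$. Finally, the first is at most $1/(1+y_u)$, which is at most the second. So $Q$ is increasing in $\omega$.
\end{proof}

\end{document}
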